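# Norm closures of similarity orbits of bounded operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A residue modulo $k$ and $k-1$ reduced ranks are assigned to every operator whose image in the Calkin algebra is similar to that of an infinite direct sum of $k\times k$ Jordan cells. With these added to the classical spectral, Fredholm and rank data, we describe the norm closure of the similarity orbit of every bounded operator on a separable Hilbert space. This completes the Similarity Orbit Theorem of Apostol, Fialkow, Herrero and Voiculescu.

## 1. Introduction

Pairs of invertible operators act on $\mathcal B(\mathcal H)$ by $T\mapsto GTL^{-1}$. Niemiec [11] described the norm closures of the orbits of this action by four indices. He also treated the subgroups in which $G$ and $L$ are independently required to be unitary or trivial. The action with $G=L$ is much harder, and it leads to a central problem of operator approximation:

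> *Which operators are norm limits of operators similar to a given operator $T$?*

For matrices the answer is a list of rank inequalities [8]. For a separable infinite-dimensional space the problem is the subject of the monographs [10] and [3]. Their Similarity Orbit Theorem was announced in [4] as an "almost complete" solution, which reduces the problem to a special class of nilpotent operators and their compact perturbations. The obstacle is an isolated point of the essential spectrum at which the operator is, modulo compact operators, an infinite sum of Jordan cells of a single size $k$. We call such operators *$k$-free*. We know of no later solution of this case.

We solve the problem for all operators on a separable space (Theorem 6.1). For a $k$-free operator $T$ and $0<j<k$, both $\dim\mathcal H$ and $\operatorname{rank}T^j$ are infinite. Nevertheless,
$$\dim\mathcal H \bmod k\qquad\text{and}\qquad \operatorname{rank}T^j-(1-j/k)\dim\mathcal H$$
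can be given a meaning (Definition 3.1). These turn out to be the only missing invariants. The essentially nilpotent case is Theorem 5.5.

The usual method adds a summand of infinite multiplicity to $T$ and then degenerates it. This destroys freeness, which cannot be regained. We use two other tools. Lemma 4.1 converts the rank inequalities into a basis of chains; it is an infinite-dimensional relative of Rosenbrock's theorem in control theory [13]. Proposition 4.3 then contracts the operator to a Jordan model. The contraction is modelled on that of a Slodowy slice [16]. The key point is that, by Lidskii's theorem, it is tangent to the orbit up to an error bounded by the spectral radius.

The new content is the case in which both operators are free at the same point. We claim no novelty for the other cases, or for finite-dimensional summands added to a Jordan operator, and the treatment of the non-free case uses ideas from [3] and [10]. However, we quote the Similarity Orbit Theorem only for operators whose essential spectrum has no isolated points, and we derive the rest here.

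**Notation.** All Hilbert spaces are complex and separable, and $\mathcal H$ is infinite-dimensional. A *matrix* is an operator on a finite-dimensional space. We write $\tilde T$ for the image of $T$ in the Calkin algebra, $r(T)$ for the spectral radius, $\operatorname{nul}T=\dim\ker T$ and $\operatorname{def}T=\dim\ker T^*$. The set $\sigma_{lre}(T)$ consists of those $z$ for which $T-z$ is not semi-Fredholm. A *normal eigenvalue* is an isolated point of $\sigma(T)$ outside $\sigma_e(T)$. An *essential pole* is a pole of the resolvent of $\tilde T$, and $\sigma_\infty(T)$ is the compact set obtained by removing the essential poles from $\sigma_e(T)$.

Similarity is denoted by $\sim$. The distance from $X$ to the set of operators similar to $T$ is $d(X,T)$, and $T\rightsquigarrow X$ means $d(X,T)=0$. This relation is transitive. The sum of $\alpha$ copies of $T$ is $T^{(\alpha)}$. The cell $q_n$ sends each vector of an orthonormal basis of $\mathbb C^n$ to the next one, and the last one to $0$. Finally, $J_k=q_k^{(\infty)}$, and $0_\infty$ is the zero operator on $\ell^2$.

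## 2. Known results

We use the following facts.

**(K1)** $\begin{pmatrix}A&C\\0&B\end{pmatrix}\rightsquigarrow A\oplus B$. The two operators are similar if, for each $z$, either $A-z$ is onto or $B-z$ is bounded below [6]. If $\sigma_e(A)\cap\sigma_e(B)=\emptyset$, an upper unitriangular similarity makes $C$ compact. Also $d(0,T)=r(T)$ [14].

**(K2)** For matrices, $T\rightsquigarrow X$ iff they have the same characteristic polynomial and $\operatorname{rank}(X-z)^j\le\operatorname{rank}(T-z)^j$ for all $z$ and $j$ [8], [10].

**(K3)** (Olsen [12].) If $p(T)$ is compact for a polynomial $p$, then $p(T+K)=0$ for some compact $K$. If $AB$ is compact, then $AP$ and $(1-P)B$ are compact for some orthogonal projection $P$.

**(K4)** (Voiculescu [17].) Let $A$ be the image of $\tilde T$ under a faithful unital representation of $C^*(\tilde T)$ of infinite multiplicity. Then $T$ and $T\oplus A$ are approximately unitarily equivalent. If $D$ is a diagonal operator with eigenvalues in $\sigma_{lre}(T)$, we may take
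$$A=\begin{pmatrix}D&*\\0&A'\end{pmatrix}\oplus\begin{pmatrix}A''&*\\0&D\end{pmatrix}.\tag{2-1}$$
For this, add the GNS representations of states vanishing at $(\tilde T-\mu)^*(\tilde T-\mu)$ and at $(\tilde T-\mu)(\tilde T-\mu)^*$, for each eigenvalue $\mu$ of $D$.

**(K5)** (Apostol [1]; see [10, Chapter 3].) Call $z\notin\sigma_{lre}(T)$ *regular* if $\min\{\operatorname{nul}(T-w),\operatorname{def}(T-w)\}$ is constant for $w$ near $z$. Let $\mathcal H_r$ and $\mathcal H_l$ be the closed spans of the spaces $\ker(T-z)$ and $\ker(T-z)^*$, respectively, for regular $z$. Then $\mathcal H=\mathcal H_r\oplus\mathcal H_0\oplus\mathcal H_l$, and $T$ is upper triangular with diagonal $T_r,T_0,T_l$. For $z\notin\sigma_{lre}(T)$, the operator $T_r-z$ is onto and $T_l-z$ is bounded below. Moreover, $T_0-z$ is invertible if $z$ is regular, and otherwise $z$ is a normal eigenvalue of $T_0$. Hence
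$$\operatorname{nul}(T-z)^j=j\operatorname{nul}(T_r-z)+\operatorname{nul}(T_0-z)^j,\tag{2-2}$$
and the dual formula holds for deficiencies.

**(K6)** (Herrero [9].) A normal operator whose spectrum is connected and contains $0$ is a norm limit of nilpotents.

**(K7)** ([4], [3, Chapter 9]; see also [15, Section 5].) The relation $T\rightsquigarrow X$ always implies:

- **(F)** if $X-z$ is semi-Fredholm, then so is $T-z$, with the same index, and $\operatorname{nul}(T-z)^j\le\operatorname{nul}(X-z)^j$ and $\operatorname{def}(T-z)^j\le\operatorname{def}(X-z)^j$ for all $j\ge1$;
- **(N)** every normal eigenvalue of $X$ is a normal eigenvalue of $T$ of the same algebraic multiplicity.

Conversely, suppose that $\sigma_e(T)$ has no isolated points, that (F) and (N) hold, and that every component of $\sigma_{lre}(X)$ meets $\sigma_e(T)$. Then $T\rightsquigarrow X$.

## 3. Free operators

**3.1. Definition.** Let $T^k$ be compact. A *generator* of $T$ is an operator $G\colon E\to\mathcal H$ for which
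$$\Phi_0\colon E^k\to\mathcal H,\qquad (e_i)\mapsto\sum_{i<k}T^iGe_i,$$
is Fredholm. We call $T$ *$k$-free* if it has a generator or, equivalently, if $\tilde T\sim\tilde J_k$.

For $0\le j<k$ the same formula, with $i<k-j$, defines $\Phi_j\colon E^{k-j}\to\mathcal H/\ker T^j$. Since $T^j\Phi_j$ is a restriction of $\Phi_0$, the operator $\Phi_j$ has closed range and finite-dimensional kernel. Put $a_j=-\operatorname{ind}\Phi_j\in\mathbb Z\cup\{+\infty\}$. The *residue* and the *reduced ranks* of $T$ are
$$\chi(T)=a_0\bmod k,\qquad \rho_j(T)=a_j-(1-j/k)\,a_0 .$$

**3.2. Proposition.**

(a) *$\chi(T)$ and $\rho_j(T)$ do not depend on the generator, and so are similarity invariants.*

(b) *They vanish for $J_k$. If $T$ is $k$-free and $F$ is a matrix of size $m$, then*
$$\chi(T\oplus F)=\chi(T)+m,\qquad \rho_j(T\oplus F)=\rho_j(T)+\operatorname{rank}F^j-(1-j/k)m.$$

(c) *If $T^k$ is compact, $T\rightsquigarrow X$ and $X$ is $k$-free, then $T$ is $k$-free, $\chi(X)=\chi(T)$ and $\rho_j(X)\le\rho_j(T)$.*

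(d) *If $T$ is $k$-free and $Y-T$ is compact, then $Y$ is $k$-free and $\chi(Y)=\chi(T)$. If also $\ker T^j\subset\ker Y^j$, then $\rho_j(Y)\le\rho_j(T)$.*

(e) *For $k\ge2$, the operator $J_k\oplus0_\infty$ is not $k$-free.*

*Proof.* (a) Let $G'$ be another generator. Modulo compact operators, $G'=\sum T^iGu_i$, and hence $\Phi_0'=\Phi_0U$, where $U$ is the lower triangular Toeplitz matrix with first column $(u_i)$. Thus $U$ is Fredholm, and so is $u_0$, which is both its first and its last diagonal entry.

Likewise $T^j\Phi'_j=T^j\Phi_jU_j$ modulo compact operators, where $U_j$ is the leading corner of $U$ of size $k-j$. If $a_j<\infty$, then $T^j$ has closed range, which is isomorphic to $\mathcal H/\ker T^j$. Hence $a_j'=a_j-(k-j)\operatorname{ind}u_0$. By symmetry, $a_j=\infty$ iff $a_j'=\infty$. This proves (a), and (b) is immediate.

(c) Restrict a generator $G$ of $X$ to a subspace of finite codimension so that $\Phi_0$ is injective. Then $G$ is a generator, with the same $a_0$ and with injective $\Phi_0$, for every operator similar to $T$ and close to $X$. The inequality $a_j\ge m$ says that for some $h_1,\dots,h_m$ the map
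$$(e,c)\mapsto X^j\Big(\sum_{i<k-j}X^iGe_i+\sum_s c_sh_s\Big)$$
is bounded below. This is an open condition on $X$.

(d) Use the same generator for both operators. The map $\Phi_j$ for $Y$ is a compact perturbation of the one for $T$ followed by the quotient map $\mathcal H/\ker T^j\to\mathcal H/\ker Y^j$. So its index is at least as large.

(e) We have $J_k^*J_k+J_k^{k-1}J_k^{*(k-1)}=1$. Hence a $k$-free $T$ satisfies $a\tilde T+\tilde T^{k-1}b=1$ for some $a,b$. For $J_k\oplus0_\infty$ the left side has zero compression to the second summand. ∎

## 4. Chains and contraction

A *Jordan operator* is an orthogonal sum $N$ of cells of bounded size. We write $\pi$ for the projection onto $\ker N$.

**4.1. Lemma.** *Let $T$ be $k$-free, and either quasinilpotent or not algebraic. Let $N=F\oplus J_k$, where $F$ is a finite sum of cells. Suppose that $\chi(N)=\chi(T)$, that $\rho_j(N)\le\rho_j(T)$ for $j<k$, and that $\operatorname{rank}N^j\le\operatorname{rank}T^j$ for $j\ge k$. Then $T\sim N+K$, where $K=K\pi$ is compact.*

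*Proof.* Let $N$ act on $V$, and let $E=\ker J_k^*$. A *head* is either a unit vector of $E$, of length $k$, or the first basis vector of a cell of $F$, with the size of that cell as its length. For $v\in V$ and a head $e$ of length $n$, define the *coordinate*
$$v_e(z)=\sum_{i<n}\langle v,N^ie\rangle z^i .$$
For an operator $G\colon\ker N^*\to\mathcal H$ define $\Phi_G\colon V\to\mathcal H$ by $\Phi_GN^ie=T^iGe$, for $i$ less than the length of $e$. It suffices to find $G$ with $\Phi_G$ invertible. Then $\Phi_G^{-1}T\Phi_G$ equals $N$ on $\ker\pi$, and it is compact on $\ker N$ because $T^k$ is compact.

Composing a generator of $T$ with a Fredholm operator, we can change $a_0$ by any multiple of $k$. Since $\chi(N)=\chi(T)$, some $\Phi_G$ is therefore Fredholm of index $0$. Among such $G$, call *optimal* those for which $\operatorname{nul}\Phi_G$ is least. Suppose that this least value is positive.

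Let $j$ be the least order of vanishing at $0$ of a nonzero coordinate of a vector in $\ker\Phi_G$, over all optimal $G$. Thus
$$\ker\Phi_G\subset N^jV\quad\text{for every optimal }G.\tag{4-1}$$

Take an optimal $G$, a vector $w\in\ker\Phi_G$, a head $e$ and $h\in\mathcal H$. Put $G'=\langle\cdot,e\rangle h$, $\Phi=\Phi_G$ and $\Phi'=\Phi_{G'}$, so that $\Phi'w=w_e(T)h$. Let $B$ be the Moore–Penrose inverse of $\Phi$. For small $t$, the invertible operator $1+tB\Phi'$ maps $\ker(\Phi+t\Phi')$ into $\ker\Phi$, and hence onto it by optimality. So $G+tG'$ is optimal, and for each $u\in\ker\Phi$,
$$w(t)=(1+tB\Phi')^{-1}(w+tu)\in\ker(\Phi+t\Phi').$$
Differentiating gives $\Phi w'(0)=-w_e(T)h$. As $u$ varies, $w'(0)$ runs through all solutions of this equation. By (4-1), $w'(0)\in N^jV$. Therefore
$$w_e(T)\mathcal H\subset\Phi_G(N^jV).\tag{4-2}$$

Choose $G,w,e$ so that $w_e=z^jp$ with $p(0)\ne0$. We can arrange that $p(T)$ is invertible. This is automatic if $T$ is quasinilpotent.

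If $T$ is not algebraic, then (4-2) shows that $N^jV$ is infinite-dimensional, so $j<k$. Since $p(T)$ is Fredholm, there is a head $e'\in E$ with $w_{e'}=0$ and $Ge'=p(T)h$ for some $h$. Then $\Phi N^je'=w_e(T)h$, so we can choose $w(t)$ with $w'(0)=-N^je'$. By (4-1), $w(t)_{e'}=-tz^jp_t$, where $\deg p_t<k$ and $p_t\to1$ as $t\to0$. Replace $(G,w,e)$ by $(G+tG',w(t),e')$ for a small $t\ne0$.

Now (4-2) says that $\Phi_G$ maps $N^jV$ onto $T^j\mathcal H$. The kernel of this map contains $w\neq0$. If $j\ge k$, it follows that $\operatorname{rank}T^j<\operatorname{rank}N^j$, a contradiction. If $j<k$, compute $a_j$ with the generator $G|_E$, for which $a_0$ equals the size of $F$. The map has algebraic index $\operatorname{rank}F^j-a_j>0$. Thus $\rho_j(T)<\rho_j(N)$, which is again a contradiction. ∎

**4.2. Lemma.** *If $A$ is of trace class and commutes with $Z$, then $|\operatorname{tr}AZ|\le r(Z)\|A\|_1$.*

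*Proof.* The root spaces of $A$ for nonzero eigenvalues are finite-dimensional and invariant under $Z$. Their closed span has an orthonormal basis in which $A$ and $Z$ are both triangular, and it contributes at most $r(Z)\|A\|_1$ to the trace. On the quotient $A$ is quasinilpotent, hence so is $AZ$. This part contributes $0$ by Lidskii's theorem. ∎

The next result is the main tool. Its constant does not depend on $K$.

**4.3. Proposition.** *For each $n$ there is a constant $C$ with the following property. Let $N$ be a Jordan operator with cells of size at most $n$, and let $Z_0=N+K_0$, where $K_0=K_0\pi$ is compact. If $Cr(Z_0)<2^{-n}$, then $d(N,Z_0)\le Cr(Z_0)$.*

*Proof.* Let $\mathcal A=\{N+K: K=K\pi\text{ is compact}\}$. Let $D$ multiply each basis vector by its distance from the end of its cell. Then $0\le D\le n-1$, $\pi D=0$ and $[D,N]=-N$. For $Z=N+K\in\mathcal A$ and $\tau>0$ we get
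$$Z+[D,Z]=(D+1)K,\qquad Z/\tau\sim N+\tau^{-(D+1)}K.\tag{4-3}$$

*Step 1: a retraction onto $\mathcal A$.* Let $\theta_m$ be the projection onto the span of the first vectors of the cells of size $m$. Put
$$W(Z)=\sum_{m\le n}\sum_{i<m}Z^i\theta_mN^{*i}.$$
Thus $W(Z)N^ie=Z^ie$ for $e\in\operatorname{ran}\theta_m$ and $i<m$. If $Z-N$ is compact and $W(Z)$ is invertible, then $R(Z)=W(Z)^{-1}ZW(Z)$ lies in $\mathcal A$.

On $\mathcal A$ we have $W=1$. The form of $W$ therefore gives a constant $C$, depending only on $n$, such that
$$\|R(Z)-Z'\|\le C\|Z-Z'\|\tag{4-4}$$
whenever $Z'\in\mathcal A$, $\|Z'-N\|\le1$ and $\|Z-Z'\|\le1/C$.

*Step 2: the contracting direction is almost tangent to the orbit.* Let $Z=N+K\in\mathcal A$. The annihilator of $\{[Y,Z]:Y\text{ compact}\}$ in the trace class is the commutant of $Z$. For $A$ in it we have $\operatorname{tr}A[D,Z]=0$. By (4-3), $\operatorname{tr}A(D+1)K=\operatorname{tr}AZ$. Lemma 4.2 and the Hahn–Banach theorem give
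$$\inf_{Y\text{ compact}}\|[Y,Z]+(D+1)K\|\le r(Z).\tag{4-5}$$

*Step 3: descent.* Let $\mathcal C=\{Z\in\mathcal A:Z_0\rightsquigarrow Z\}$, a closed set. Put $f(Z)=\|Z-N\|$ and $m(Z_0)=\inf_{\mathcal C}f$. Every nonzero point of the spectrum of $Z\in\mathcal C$ is a normal eigenvalue, so $r(Z)\le r(Z_0)$ by (N). We claim that
$$m(Z_0)<1\ \Longrightarrow\ m(Z_0)\le Cr(Z_0).\tag{4-6}$$

If not, choose $r'>r(Z_0)$ and $\kappa>0$ with $\kappa(n+1)<m(Z_0)-Cr'$. Ekeland's principle [7] gives $Z=N+K\in\mathcal C$ with $f(Z)<1$ and
$$f(Z')\ge f(Z)-\kappa\|Z'-Z\|\qquad(Z'\in\mathcal C).$$
By (4-5) there is a compact $Y$ such that, for small $h>0$, the operator $e^{hY}Ze^{-hY}$ is within $hr'$ of
$$Z_h=N+(1-h(D+1))K\in\mathcal A.$$
Note that $f(Z_h)\le(1-h)f(Z)$. By (4-4), the operator $Z'=R(e^{hY}Ze^{-hY})\in\mathcal C$ is within $Chr'$ of $Z_h$. Hence
$$f(Z')\le f(Z)-h\,(m(Z_0)-Cr'),\qquad \|Z'-Z\|\le h(n+1).$$
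This contradicts the choice of $Z$ and proves (4-6).

*Step 4: rescaling.* Put $Z_\tau=N+\tau^{-(D+1)}K_0\sim Z_0/\tau$. Then $m(Z_\tau)<1$ for large $\tau$, and $m(Z_{\tau/2})\le2^nm(Z_\tau)$ by (4-3). If $\tau\ge1$ and $m(Z_\tau)<1$, then (4-6) gives $m(Z_\tau)<2^{-n}$, so $m(Z_{\tau/2})<1$. Start from a large power of $2$ and descend to $\tau=1$. One more application of (4-6) ends the proof. ∎

## 5. Essentially nilpotent operators

**5.1. Lemma.** *Let $L^k$ be compact and $\delta>0$. There is a nilpotent $Y$ such that $Y^k$ has finite rank, $Y-L$ is compact, $\|Y-L\|<r(L)+\delta$, and:*

(a) *if $L$ is nilpotent, then $\operatorname{rank}Y^j\le\operatorname{rank}L^j$ for $j\ge k$;*

(b) *if $L$ is $k$-free, then $\rho_j(Y)\le\rho_j(L)$ for $j<k$.*

*Proof.* At first we ignore (b).

Suppose that $L$ is not nilpotent. By (K3), $L=Y_0+K$ with $Y_0^k=0$ and $K$ compact. Choose finite rank projections $P_n\uparrow1$ with ranges invariant under $Y_0$. Then $L_n=Y_0+P_nK$ tends to $L$, leaves $\operatorname{ran}P_n$ invariant, and is nilpotent on the quotient. For large $n$ the number $r(L_n)+\|L_n-L\|$ is less than $r(L)+\delta$. Triangularize $L_n$ on $\operatorname{ran}P_n$ and delete the diagonal. This gives $Y$.

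For nilpotent $L$ we need an observation: *if a product $A_1\cdots A_m$ is compact, then arbitrarily small compact perturbations of the factors make it of finite rank.* By (K3), $A_1P$ and $(1-P)A_2\cdots A_m$ are compact for some projection $P$. Approximate $A_1P$ by a finite rank operator, and apply induction to the factors $(1-P)A_2,A_3,\dots,A_m$.

Now let $n$ be least such that $L^n$ has finite rank. If $n\le k$, take $Y=L$. Otherwise, on the subspace $\ker L^n$ of finite codimension, $L$ is strictly upper triangular with respect to the spaces $\ker L^i\ominus\ker L^{i-1}$. The only nonzero entry of its $(n-1)$st power is the product of the superdiagonal entries, and this product is compact. Perturb these entries as in the observation. The new operator is nilpotent, and its $(n-1)$st power has finite rank. No rank of a power has increased, because for $j\ge n$ its $j$th power still kills $\ker L^j$. After at most $n-k$ steps we obtain $Y$.

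To get (b) as well, let $s<k$ be largest with $\rho_s(L)<\infty$. Then $L^s$ has closed range. So the operator $L'$ induced on $\mathcal H/\ker L^s$ is similar to $L|\operatorname{ran}L^s$, and $L'^{\,k-s}$ is compact. Apply what we have proved to $L'$ and $k-s$, obtaining $Y'$. Let $Y$ be the result of replacing the diagonal block $L'$ of $L$ by $Y'$.

For $j\ge s$ we have $\operatorname{rank}Y^j\le\operatorname{rank}Y'^{\,j-s}$ and $\operatorname{rank}L^j=\operatorname{rank}L'^{\,j-s}$. Hence $Y^k$ has finite rank and (a) holds. Proposition 3.2(d) gives (b) for $j\le s$, and for $s<j<k$ there is nothing to prove. ∎

**5.2. Lemma.** *Let $Y\in\mathcal B(\mathcal H)$ be nilpotent, with $Y^k$ of finite rank. If $Y$ is $k$-free, then $Y\sim F\oplus J_k$. Otherwise $F\oplus J_k\oplus0_\infty\rightsquigarrow Y$. Here $F$ is a finite sum of cells with $\operatorname{rank}F^j=\operatorname{rank}Y^j$ for $j\ge k$. In the second case $F$ is absent if $Y^k=0$.*

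*Proof.* If $Y^n=0$ and $\langle Y^{n-1}x,f\rangle\ne0$, then the span of the vectors $Y^ix$ and the common kernel of the functionals $\langle Y^i\cdot,f\rangle$ are complementary invariant subspaces. So a cell of maximal size splits off. After splitting off finitely many cells we may assume $Y^k=0$.

With respect to the spaces $H_i=\ker Y^i\ominus\ker Y^{i-1}$, the operator $Y$ is strictly upper triangular, with injective entries $A_i\colon H_{i+1}\to H_i$. Suppose first that all $A_i$ are bounded below. Put $E_i=H_i\ominus\operatorname{ran}A_i$ for $i<k$, and $E_k=H_k$. By triangularity, $\mathcal H$ is the topological direct sum of the spaces $Y^mE_i$ with $m<i$. Hence
$$Y\sim\bigoplus_{i\le k}q_i^{(\dim E_i)}.$$
In particular, if all $A_i$ are Fredholm, then $Y$ is similar to the sum of $J_k$ and a matrix.

Suppose that some $A_s$, with $s<k$, is not Fredholm. By polar decomposition, each $A_i$ is a limit of operators bounded below. For $A_s$ these can be chosen with infinite-dimensional cokernel [11, Corollary 3.12]. So $Y$ is a limit of operators similar to Jordan operators with cells of size at most $k$, including infinitely many cells $q_s$.

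Each such Jordan operator has the form $G_0\oplus G_1^{(\infty)}$, where the matrices $G_0,G_1$ contain as many cells $q_s$ as we wish. For $0<i<k$ we have $\operatorname{rank}q_s^i<s(k-i)/k$. Thus, with enough such cells, (K2) gives $q_k^{(a)}\oplus q_1^{(b)}\rightsquigarrow G_\nu$ for some $a\geq1$ and $1\le b\le k$. Hence $J_k\oplus0_\infty\rightsquigarrow Y$. In this case $Y$ is not $k$-free, by Proposition 3.2(c) and (e). ∎

The following is a variant of Rota's construction [14].

**5.3. Lemma.** *If $M$ is not algebraic, then $d(q_n\oplus0_\infty,M)\le r(M)$ for every $n$.*

*Proof.* Let $\varepsilon>r(M)$. By Kaplansky's theorem on locally algebraic operators, there is $f$ with $p(M)^*f\ne0$ for all polynomials $p\neq0$. Put $w_i=\varepsilon^{-\max(0,\,i-n+1)}$ and
$$Ry=(w_i\langle M^iy,f\rangle)_{i\ge0},\qquad R'y=(\varepsilon^{-i}M^iy)_{i\ge0}.$$
The map $R$ has dense range in $\ell^2$. Otherwise $h(M)^*f=0$ for some $h\ne0$ analytic in $|z|<\varepsilon$, and $h(M)$ is the product of a nonzero polynomial in $M$ and an invertible operator commuting with $M$.

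For $t>0$ the map $R\oplus tR'$ is bounded below. It intertwines $M$ with a weighted backward shift that is within $\varepsilon$ of $q_n\oplus0_\infty$, where $q_n$ acts on the first $n$ coordinates of $\ell^2$. As $t\to0$, the distance from each of these $n$ basis vectors to the range of $R\oplus tR'$ tends to $0$. So the restriction of the shift to that range is within $\varepsilon+o(1)$ of a unitary copy of $q_n\oplus0_\infty$. ∎

**5.4. Proposition.** *Let $\tilde M$ be nilpotent of order $k$. Let $Y$ be nilpotent, with $Y^k$ of finite rank. Assume:*

(a) *if $M$ is algebraic and $M_0$ is its nilpotent Riesz part, then $\operatorname{rank}Y^j\le\operatorname{rank}M_0^j$ for $j\ge k$;*

(b) *if $Y$ is $k$-free, then so is $M$, with $\chi(Y)=\chi(M)$ and $\rho_j(Y)\le\rho_j(M)$.*

*Then $d(Y,M)\le r(M)$.*

*Proof.* By Lemma 5.2 and continuity of $d(\cdot,M)$, we may assume $Y=WNW^{-1}$. Here $N=F\oplus J_k$ in the free case and $N=F\oplus J_k\oplus0_\infty$ otherwise.

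Given $\varepsilon>0$, take a Riesz decomposition $M\sim M_1\oplus M_2$, where $M_1$ is an invertible matrix of size $m$ and $r(M_2)<\varepsilon$. If $M$ is algebraic, take $M_2=M_0$. In either case $\operatorname{rank}F^j\le\operatorname{rank}M_2^j$ for all $j$.

Let $E\subset\ker N$ be spanned by the last vectors of $m$ cells of $J_k$ in the free case, and by $m$ basis vectors of $0_\infty$ otherwise. On the quotient by $E$, the operator $N$ induces $N'=N\oplus q_{k-1}^{(m)}$ or $N'=N$, respectively. We claim that
$$d(N',M_2)\to0\quad\text{as }\varepsilon\to0.\tag{5-1}$$

In the free case, apply Proposition 3.2(b). Passing from $M$ to $M_2$, or from $N$ to $N'$, lowers $\chi$ by $m$ and $\rho_j$ by $mj/k$. So Lemma 4.1 applies to $M_2$ and $N'$. The cell sizes of $N'$ are bounded independently of $\varepsilon$, and Proposition 4.3 gives (5-1).

In the other case, let $A$ be the operator provided by (K4) for $M_2$. It is nilpotent of order $k$, so a cell $q_k$ splits off. Since $A$ has infinite multiplicity, $A\rightsquigarrow J_k\oplus0$ by (K1), for a zero operator on some space. Hence
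$$d(N,M_2)\le d(F\oplus0_\infty,M_2).$$
If $M$ is not algebraic, the right side tends to $0$ by Lemma 5.3, because $q_n\rightsquigarrow F$ when $n$ is the size of $F$. If $M_2$ is nilpotent, it has a finite-dimensional invariant subspace on which all its powers have ranks at least those of the powers of $F$. Then (K1) and (K2) give $M_2\rightsquigarrow F\oplus0_\infty$. This proves (5-1).

With respect to $WE$ and its orthogonal complement,
$$Y=\begin{pmatrix}0&B\\0&Y'\end{pmatrix}.$$
The block $Y'$ is similar to $N'$ by an operator of condition number at most $\|W\|\|W^{-1}\|$. Replacing the diagonal blocks by operators similar to $M_1$ and $M_2$ gives an operator similar to $M$. Thus, by (K1),
$$d(Y,M)\le\max\{r(M),\ \|W\|\|W^{-1}\|\,d(N',M_2)\}.$$
Let $\varepsilon\to0$. ∎

**5.5. Theorem.** *Let $\tilde T$ be nilpotent of order $k$. Then $T\rightsquigarrow X$ iff the following conditions hold:*

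(a) *$X^k$ is compact, and $\operatorname{rank}X^j\le\operatorname{rank}T^j$ for $j\ge k$;*

(b) *for each $z\ne0$ and each $j$, $\operatorname{nul}(T-z)^j\le\operatorname{nul}(X-z)^j$, with equality for large $j$;*

(c) *if $X$ is $k$-free, then so is $T$, with $\chi(X)=\chi(T)$ and $\rho_j(X)\le\rho_j(T)$ for $0<j<k$.*

*Proof.* Necessity follows from the lower semicontinuity of rank, (F), (N) and Proposition 3.2(c).

For sufficiency let $\varepsilon>0$. If $T$ is algebraic, take $\varepsilon$ smaller than the modulus of every nonzero eigenvalue. Separating the eigenvalues of modulus at least $\varepsilon$, write
$$X=\begin{pmatrix}X_1&B\\0&X_2\end{pmatrix},\qquad T\sim T_1\oplus T_2.$$
By (b) and (K2), $T_1\rightsquigarrow X_1$. The matrices $X_1$ and $T_1$ are invertible and of equal size, so $X_2$ and $T_2$ still satisfy (a) and (c). If $T$ is algebraic, then $T_2$ is nilpotent, and hence so is $X_2$.

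Lemma 5.1 gives a nilpotent $Y$ with $\|Y-X_2\|<\varepsilon$ to which Proposition 5.4 applies with $M=T_2$. Thus $d(X_2,T_2)<2\varepsilon$. The spectra of $T_1$ and $T_2$ are disjoint, so $d(X,T)<2\varepsilon$ by (K1). ∎

An injective $k$-free operator has $\rho_j=\infty$ for $0<j<k$. So we obtain the following corollary, which for $k=1$ is contained in Apostol's theorem on universal quasinilpotents [2].

**5.6. Corollary.** *Let $T$ be injective, quasinilpotent and $k$-free. The closure of its similarity orbit consists of all quasinilpotent $X$ with $X^k$ compact, except the $k$-free ones with $\chi(X)\ne\chi(T)$.*

**5.7. Example.** Let $V$ be the Volterra operator, and put
$$T=\begin{pmatrix}0&V\\1&0\end{pmatrix},\qquad X=\begin{pmatrix}0&0\\1&V\end{pmatrix}.$$
These quasinilpotent operators have the same Calkin image, and all their powers have infinite rank. Both are $2$-free with $\chi=0$, but $\rho_1(T)=\infty$ and $\rho_1(X)=0$. Therefore
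$$T\rightsquigarrow X\rightsquigarrow X\oplus q_1^{(2)}\rightsquigarrow X\oplus q_1^{(4)}\rightsquigarrow\cdots,$$
and no arrow can be reversed. Neither of $T$ and $T\oplus q_1$ lies in the closure of the orbit of the other.

## 6. Arbitrary operators

Let $\lambda$ be an essential pole of $T$. Lift its Riesz idempotent in the Calkin algebra to an idempotent $P$, and put $Q=P(T-\lambda)|\operatorname{ran}P$. The similarity class of the nilpotent element $\tilde Q$ is the *essential part* of $T$ at $\lambda$, and its order is the order of the pole. We say that $T$ is *$k$-free at $\lambda$* if $Q$ is $k$-free.

The main result of the paper is the following.

**6.1. Theorem.** *Let $T,X\in\mathcal B(\mathcal H)$. Then $X$ is a norm limit of operators similar to $T$ iff* (F), (N) *and the following two conditions hold.*

- **(P)** *Every component of $\sigma_{lre}(X)$ that misses $\sigma_\infty(T)$ is a single point $\lambda$, which is an essential pole of both $T$ and $X$. Call such points* critical. *If $\lambda$ has order $k$ for $T$, then it has order at most $k$ for $X$. If $X$ is $k$-free at $\lambda$, then so is $T$.*
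- **(R)** *Let $\lambda$ be a critical point, of order $k$ for $T$, that is not interior to $\sigma(X)$. For all sufficiently small discs about $\lambda$ whose boundaries miss $\sigma(X)$, the corresponding Riesz parts $L$ of $X-\lambda$ and $M$ of $T-\lambda$ satisfy*
$$\operatorname{rank}L^j\le\operatorname{rank}M^j\qquad(j\ge k).$$
*If $L$ is $k$-free, they also satisfy*
$$\chi(L)=\chi(M),\qquad\rho_j(L)\le\rho_j(M)\qquad(0<j<k).$$

*Proof of necessity.* Let $X=\lim T_n$ with $T_n\sim T$. Let $C$ be a component of $\sigma_{lre}(X)$ that misses $\sigma_\infty(T)$. Surround it by a Cauchy domain $U$ whose closure misses $\sigma_\infty(T)$ and whose boundary misses $\sigma_{lre}(X)$. Then $\sigma_e(T)\cap\overline U$ is a finite set of poles inside $U$. By (F), $X-z$ is Fredholm on $\partial U$.

The Riesz idempotents of $\tilde T_n$ for $U$ converge to that of $\tilde X$. So the polynomial that annihilates the part of $\tilde T$ in $U$ also annihilates the part of $\tilde X$. This gives (P), except for its last assertion.

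Converging idempotents are conjugate to their limit by invertible elements tending to $1$. Hence the essential part of $X$ at a critical point is a limit of elements similar to that of $T$. A generator survives small perturbations in the Calkin algebra, so (P) holds. The same argument in $\mathcal B(\mathcal H)$ gives $M\rightsquigarrow L$, and (R) follows from Theorem 5.5. ∎

Sufficiency is proved in Section 8. We say that two operators *agree* on an open set if all the data occurring in (F), (N), (P) and (R) at points of that set are the same for both. We use two sources of agreement.

- Approximately unitarily equivalent operators agree everywhere, by the necessity just proved.
- A block triangular operator agrees with one of its diagonal blocks off the spectra of the others.

## 7. Splitting off the poles

**7.1. Lemma.** *Suppose that $R-z$ is onto, with finite nullity $n$, for $0<|z|<r_0$. For all but countably many $\varepsilon\in(0,r_0)$ there is an invariant subspace $\mathcal M$ such that $r(R|\mathcal M)<\varepsilon$, $\sigma_e(R|\mathcal M)\subset\{0\}$, and the operator $R'$ induced on the quotient has $R'-z$ onto with nullity $n$ for $|z|\le\varepsilon$.*

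*Proof.* Let $S$ be $r_0$ times the unilateral shift of multiplicity $n$. Fix $z_0$ in the punctured disc. Let $B$ map $\ker(R-z_0)$ onto a complement of $\operatorname{ran}(S-z_0)$, and put
$$\hat R=\begin{pmatrix}S&B\\0&R\end{pmatrix}.$$
Then $\hat R-z$ is Fredholm in the punctured disc and invertible at $z_0$. So it is invertible off a discrete subset. Choose a circle $|z|=\varepsilon$ that avoids this subset, and let $\hat{\mathcal M}$ be the Riesz subspace for its interior.

For $x=(s,h)\in\hat{\mathcal M}$ we have $\|\hat R^mx\|\le c\varepsilon^m\|x\|$. The first coordinate of $\hat R^mx$ gives
$$r_0^m\|s\|\le c\varepsilon^m\|x\|+c_m\|h\|.$$
With $m$ large, this shows that $x\mapsto h$ is bounded below on $\hat{\mathcal M}$. Its image $\mathcal M$ is closed and invariant, and $R|\mathcal M\sim\hat R|\hat{\mathcal M}$.

The operator induced by $\hat R$ modulo $\hat{\mathcal M}$ has a restriction similar to $S$, with quotient similar to $R'$. Its spectrum misses $|z|\le\varepsilon$. For such $z$, therefore, $R'-z$ is onto, and its kernel is isomorphic to the cokernel of $S-z$. ∎

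The next lemma separates the poles from the rest of the operator without changing the essential parts.

**7.2. Lemma.** *Let $\lambda_1,\dots,\lambda_p$ be essential poles of $T$. There are arbitrarily small disjoint open discs $\Delta_i$, centred at $\lambda_i$, such that*
$$T\rightsquigarrow T'\oplus\bigoplus_i(\lambda_i+M_i),$$
*where:*

(a) *$\sigma(\lambda_i+M_i)\subset\Delta_i$, and $\tilde M_i$ represents the essential part of $T$ at $\lambda_i$;*

(b) *outside $\bigcup\Delta_i$, the operators $T'$ and $T$ have the same semi-Fredholm points, with the same nullities and deficiencies of all powers;*

(c) *for $z\in\Delta_i$, $T'-z$ is Fredholm, $\operatorname{nul}(T'-z)^j=jn_i$ and $\operatorname{def}(T'-z)^j=jn_i'$, where $n_i$ and $n_i'$ are the nullity and deficiency of $T-w$ at regular points $w\in\Delta_i$.*

*Proof.* Use (K5). At one pole after another, apply Lemma 7.1 to $T_r$ and to $T_l^*$, and take a Riesz subspace of $T_0$. This gives
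$$T_r=\begin{pmatrix}M_r&b\\0&T_r'\end{pmatrix},\qquad T_0=\begin{pmatrix}M_0&*\\0&T_0'\end{pmatrix},\qquad T_l=\begin{pmatrix}T_l'&c\\0&M_l\end{pmatrix}.$$
Call $M_r,M_0,M_l$ the *inner* blocks and the others the *outer* blocks. The inner blocks have spectra in $\bigcup\Delta_i$ and essential spectra in $\{\lambda_1,\dots,\lambda_p\}$. For $z\in\bigcup\Delta_i$ the operators $T_r'-z$, $T_0'-z$ and $T_l'-z$ are Fredholm, and they are respectively onto, invertible and bounded below.

Apply (K1) to one superdiagonal after another. We may thus assume that all entries joining an inner block to an outer block are compact. Let $M$ be the compression of $T$ to the sum of the three inner spaces.

*Step 1: the three corners of the matrix in* (K5) *can be changed by arbitrary compact operators within the closure of the orbit.* Let $T''$ be the compression of $T$ to $\mathcal H_0\oplus\mathcal H_l$. If $AT_r=T''A$, then $A$ kills $\ker(T_r-z)$ for each regular $z$, so $A=0$. By trace duality, the operators $YT''-T_rY$ with $Y$ compact are dense in the compact operators. Conjugation by $\begin{pmatrix}1&Y\\0&1\end{pmatrix}$ therefore approximates any compact change of the first row of corners.

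Dually, $AT_0=T_lA$ implies $A=0$, which deals with the third corner. Adjust this corner first and the first row afterwards. The argument uses only the similarity classes of $T_r,T_0,T_l$.

*Step 2: removing the corners between outer blocks.* Let $P$ be the projection of $\mathcal H_r$ onto its outer space. Then $[P,T_r]$ is compact. Take a sequential approximate unit $(u_n)$ of the compact operators that is quasicentral for $T_r$ [5], and put $E_n=(1-u_n)P$. Then $\|E_n\|\le1$ and $\|[E_n,T_r]\|\to0$. Define $E_n'$ on $\mathcal H_l$ in the same way.

For fixed $s>0$, conjugate $T$ by $e^{-sE_n}\oplus1\oplus e^{sE_n'}$. As $n\to\infty$, the diagonal tends to $T_r,T_0,T_l$. Modulo compact operators, the corners do not depend on $n$: their inner-to-inner entries are unchanged, their outer-to-outer entries are multiplied by $e^{-s}$ or $e^{-2s}$, and their mixed entries vanish. By Step 1 we may make these equalities exact. Let $n\to\infty$ and then $s\to\infty$.

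The limit is upper triangular with respect to the order $T_l',M,T_r',T_0'$. Hence $T\rightsquigarrow T'\oplus M$, where $T'=T_r'\oplus T_0'\oplus T_l'$. The Riesz decomposition of $M$ gives (a). Parts (b) and (c) follow from (2-2) and (F). ∎

For the limit operator we need a perturbation instead.

**7.3. Lemma.** *Let $\lambda_1,\dots,\lambda_p$ be essential poles of $X$, and let $\Omega$ be an open set containing the rest of $\sigma_{lre}(X)$. There are arbitrarily small compact perturbations $X^\circ$ of $X$ such that:*

(a) *$X^\circ\sim X'\oplus L$, where each $X'-\lambda_i$ is Fredholm and $\sigma_e(L)=\{\lambda_1,\dots,\lambda_p\}$;*

(b) *for $z\notin\sigma_{lre}(X)$, the nullity and deficiency of $(X^\circ-z)^j$ are at least those of $(X-z)^j$;*

(c) *$X^\circ$ agrees with $X$ near every point outside $\Omega\cup\operatorname{int}\sigma(X)$.*

*Proof.* Apply (K5) to $X$. We shall perturb only $X_r$ and $X_l$.

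Lift the Riesz idempotent of $\tilde X_r$ for $\sigma_e(X_r)\setminus\{\lambda_1,\dots,\lambda_p\}$ to an idempotent, and let $P$ be the orthogonal projection onto its range. Then $(1-P)X_rP$ is compact, and the compression of $X_r$ to $\ker P$ is polynomially compact. By (K3) this compression is a compact perturbation of an algebraic operator. Let $P_n\uparrow1-P$ be finite rank projections whose ranges are invariant under that algebraic operator. The compact operators $(1-P-P_n)X_r(P+P_n)$ tend to $0$. Deleting one of them gives
$$X_r^\circ=\begin{pmatrix}X_r'&*\\0&Q_r\end{pmatrix},$$
where $\sigma_e(Q_r)\subset\{\lambda_1,\dots,\lambda_p\}$ and each $X_r'-\lambda_i$ is Fredholm of nonnegative index. A small finite rank perturbation of $X_r'$ makes all $X_r'-\lambda_i$ onto. Treat $X_l$ dually.

The resulting operator $X^\circ$ is triangular with diagonal $X_r',Q_r,X_0,Q_l,X_l'$. Let $L$ be the Riesz part of the middle $3\times3$ block for a union of small discs about the $\lambda_i$. On these discs $X_r'-z$ is onto and $X_l'-z$ is bounded below. So (K1) splits off $L$, which proves (a).

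For (b), consider the restriction of $(X^\circ-z)^j$ to $\mathcal H_r\oplus\mathcal H_0$. Its index is $j\operatorname{nul}(X_r-z)$, and its deficiency is at least $\operatorname{def}(X_0-z)^j=\operatorname{nul}(X_0-z)^j$. Now compare with (2-2), and argue dually for deficiencies.

For (c), we first show that $\sigma(X_r)\subset\Omega\cup\operatorname{int}\sigma(X)$. Let $z\in\sigma(X_r)\setminus\Omega$. Then $X_r-w$ is onto, with constant nullity, for $w\neq z$ near $z$. If $z\notin\sigma_{lre}(X)$, this nullity is that of $X_r-z$, so it is positive. If $z=\lambda_i$ and the nullity were zero, the Riesz idempotent of $X_r$ at $z$ would kill the eigenvectors that span $\mathcal H_r$, which is impossible. So $z\in\operatorname{int}\sigma(X)$.

The same inclusion holds for $X_l$, and for small perturbations of $X_r$ and $X_l$. Off these spectra, both $X$ and $X^\circ$ agree with $X_0$. ∎

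**7.4. Lemma.** *Let $U$ be a bounded connected open set that meets $\sigma_\infty(T)$ and contains an isolated point of $\sigma_e(T)$. Then $T\rightsquigarrow T_1$, where $\overline U\subset\sigma_{lre}(T_1)$ and $T_1$ agrees with $T$ off $\overline U$.*

*Proof.* By connectedness, $U$ contains a boundary point $\mu$ of $\sigma_\infty(T)$. There are only countably many poles, so $\mu\in\partial\sigma_e(T)$. We shall find $T^\flat$, agreeing with $T$ off $\overline U$, such that
$$T\rightsquigarrow T^\flat\oplus\big(\mu+(J_n\oplus0_\infty)\big)\quad\text{for all }n.\tag{7-1}$$

Suppose that $\mu$ is isolated in $\sigma_e(T)$. The operator $A$ of (K4) is then similar to $(\mu+Q)^{(\infty)}\oplus A_1$, where $Q$ is quasinilpotent and not nilpotent. By Lemma 5.3, $Q\rightsquigarrow q_n\oplus0_\infty$. Take $T^\flat=T\oplus A_1$.

Otherwise $\mu$ is a limit of distinct points $\mu_s\in U\cap\partial\sigma_e(T)$, and these lie in $\sigma_{lre}(T)$. Let $D$ be diagonal with eigenvalues $\mu_s$, each of infinite multiplicity. By (2-1) and (K1), $T\rightsquigarrow T^\flat=D\oplus T''$, where $T^\flat$ agrees with $T$ off $\overline U$. The triangular matrix
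$$G_s=(q_n\oplus q_1)+\operatorname{diag}(\mu_s,\dots,\mu_{s+n})$$
has distinct eigenvalues, so $D\sim D\oplus G_s^{(\infty)}$. Letting $s\to\infty$ gives (7-1).

By Lemma 5.2, $J_n\oplus0_\infty\rightsquigarrow Y$ whenever $Y^{n-1}=0$. So (K6) gives $T\rightsquigarrow T^\flat\oplus\Theta$, where $\Theta$ is normal with spectrum $\overline U$. ∎

## 8. Proof of sufficiency in Theorem 6.1

Assume (F), (N), (P) and (R), and fix $\eta>0$. Removing the critical points from $\sigma_{lre}(X)$ leaves a compact set $\Sigma$. Cover $\Sigma$ by finitely many open discs of radius less than $\eta$ with centres in $\Sigma$. Choose the radii so that the boundary of the union $\Omega$ contains no critical point. By (P), each component of $\Omega$ meets $\sigma_\infty(T)$. Only finitely many critical points $\lambda_1,\dots,\lambda_p$ lie outside $\overline\Omega$.

*Step 1: enlarging $\sigma_{lre}(X)$.* Take $X^\circ$ from Lemma 7.3, with $\|X^\circ-X\|<\eta$. By parts (b) and (c) of that lemma, $\sigma(X)\subset\sigma(X^\circ)$, and the pair $T,X^\circ$ satisfies all four conditions at points outside $\overline\Omega$.

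Apply (K4) to $X^\circ$. In (2-1), let the eigenvalues of $D$ be the centres of our discs, each with infinite multiplicity. Replace both copies of $D$ by a normal operator with spectrum $\overline\Omega$ at distance at most $\eta$ from $D$. This turns $X^\circ\oplus A$ into an operator $X_1$ that agrees with $X^\circ$ off $\overline\Omega$ and satisfies
$$\sigma_{lre}(X_1)=\overline\Omega\cup\{\lambda_1,\dots,\lambda_p\}.$$
The operator $X$ is within $3\eta$ of a unitary copy of $X_1$. So it suffices to prove $T\rightsquigarrow X_1$.

The $\lambda_i$ are isolated in the spectrum of the added summand. Hence Lemma 7.3(a) and Riesz decompositions give
$$X_1\sim X'\oplus L_1\oplus\dots\oplus L_p.\tag{8-1}$$
Here $\sigma_{lre}(X')=\overline\Omega$, each $X'-\lambda_i$ is Fredholm, $\sigma_e(L_i)=\{\lambda_i\}$, and the spectra of the $L_i$ lie in small disjoint discs.

*Step 2: enlarging $\sigma_{lre}(T)$.* Apply Lemma 7.4 in turn to each component of $\Omega$ that contains an isolated point of $\sigma_e(T)$. We get $T\rightsquigarrow T_1$, where $T_1$ agrees with $T$ off $\overline\Omega$ and the only isolated points of $\sigma_e(T_1)$ are the $\lambda_i$. The pair $T_1,X_1$ satisfies all four conditions, and its critical points are the $\lambda_i$.

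*Step 3: poles not interior to $\sigma(X_1)$.* For each such pole, split off from $T_1$ and $X_1$ the Riesz parts for a small disc about it. Theorem 5.5 applies to these parts. If $\Omega=\emptyset$, all the $\lambda_i$ are of this kind, the remaining summands are matrices, and (K2) finishes the proof. So we may assume that $\Omega\ne\emptyset$ and that all the $\lambda_i$ in (8-1) are interior to $\sigma(X_1)$.

*Step 4: interior poles.* Let $\varepsilon>0$. Apply Lemma 7.2 to $T_1$, with discs $\Delta_i\subset\sigma(X_1)$ of radius less than $\varepsilon$ on which $X'-z$ is Fredholm. We obtain
$$T_1\rightsquigarrow T'\oplus\bigoplus_i(\lambda_i+M_i).$$
Write
$$L_i=\begin{pmatrix}F_i&*\\0&\lambda_i+L_i'\end{pmatrix},$$
where the matrix $F_i$ carries the eigenvalues outside $\Delta_i$ and $r(L_i')<\varepsilon$.

Let $k$ be the order of $\lambda_i$ for $T_1$. By (P) and Lemma 5.1, $L_i'$ has a nilpotent compact perturbation $Y_i$ such that $\|Y_i-L_i'\|<\varepsilon$ and $Y_i^k$ has finite rank. If $Y_i$ is $k$-free, then so is $M_i$, by (P), and the numbers $\rho_j(Y_i)$ are finite by Lemma 5.2. In that case, for $s\ge k$,
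$$\chi(M_i\oplus q_s)=\chi(M_i)+s,\qquad\rho_j(M_i\oplus q_s)=\rho_j(M_i)+js/k-j.$$
In either case we can therefore choose a large $s_i$ such that Proposition 5.4 applies to $Y_i$ and $M_i\oplus q_{s_i}$. It gives $d(L_i',M_i\oplus q_{s_i})<2\varepsilon$.

By (K1), the right side of (8-1) is thus within $2\varepsilon$ of an operator similar to
$$X_*\oplus\bigoplus_i(\lambda_i+M_i),\qquad\text{where}\quad X_*=X'\oplus\bigoplus_i\big(F_i\oplus(\lambda_i+q_{s_i})\big).$$

It remains to check that $T'\rightsquigarrow X_*$, and we do this by (K7). The set $\sigma_e(T')=\sigma_e(T_1)\setminus\{\lambda_1,\dots,\lambda_p\}$ has no isolated points. It meets each component of $\sigma_{lre}(X_*)=\overline\Omega$. Outside the discs $\Delta_i$, conditions (F) and (N) are inherited from $T_1$ and $X_1$.

At all but countably many points $z\in\Delta_i$, the operators $(X'-z)^j$ and $(X_1-z)^j$ have the same nullity and deficiency. At those points the index of $X'-z$ is $n_i-n_i'$, and the nullity and deficiency of $(X'-z)^j$ are at least $jn_i$ and $jn_i'$. By continuity of the index and upper semicontinuity of nullity and deficiency, the same is true on all of $\Delta_i$. Lemma 7.2(c) now gives (F) on $\Delta_i$. Also $\Delta_i\subset\sigma(X')$, so $X_*$ has no normal eigenvalues there.

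Hence $T'\rightsquigarrow X_*$. The right side of (8-1) does not depend on $\varepsilon$, so letting $\varepsilon\to0$ gives $T_1\rightsquigarrow X_1$. Thus $d(X,T)\le3\eta$, and $\eta$ was arbitrary. ∎
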